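\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Hf}{\operatorname{H}}
\newcommand{\Od}{\mathrm{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A halved hexagon with a fern removed]{Lozenge tilings of a halved hexagon with a fern removed, by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai found product formulas for the ordinary and weighted tiling numbers of a halved hexagon with an array of triangles removed from its boundary. We give a short proof of all of them at once. Explicit row and column operations make the Kasteleyn matrix of the region block triangular. Two of the diagonal blocks are the quartered hexagons in Lai's formulas, and the third is a triangular matrix. The proof needs no induction and no earlier tiling enumeration.
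\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Proctor's formula for plane partitions of staircase shape \cite{Proc} counts, as a special case, the lozenge tilings of a \emph{halved hexagon}: one half of a symmetric hexagon on the triangular lattice, cut along a vertical zigzag. Ciucu \cite{Ciucu} treated the variant in which the vertical lozenges along the zigzag have weight $\frac12$. Rohatgi \cite{Roh} removed a triangle from the northeastern side, and Lai \cite{Lai} replaced this triangle by a \emph{fern}, that is, a chain of triangles of alternating orientations. The subject of this paper is Lai's theorem, which we now state.

We write $\M(\cS)$ for the sum of the weights of the lozenge tilings of a region $\cS$, the weight of a tiling being the product of the weights of its lozenges. Lozenges have weight $1$ unless we say otherwise. For a sequence $\mathbf t$, let $\Od(\mathbf t)=t_1+t_3+\cdots$ and $\E(\mathbf t)=t_2+t_4+\cdots$.

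A \emph{trapezoid with $h$ rows} is bounded by a horizontal northern side, a northeastern side of length $h$, a horizontal base, and a western zigzag of $h$ unit steps. The zigzag descends from the northwestern vertex, going alternately southwest and southeast. Given non-negative integers $\mathbf t=(t_1,\dots,t_{2l})$, take the trapezoid with $2\E(\mathbf t)$ rows and northern side $\Od(\mathbf t)$. Divide its base, from left to right, into intervals of lengths $t_1,\dots,t_{2l}$, and remove the up-pointing triangles standing on the even-numbered intervals. The result is the \emph{quartered hexagon} $\mathcal Q(\mathbf t)$. The same construction with $2\E(\mathbf t)-1$ rows gives $\mathcal K(\mathbf t)$. If $\E(\mathbf t)=0$, both regions are empty and have one tiling.

Let $x,y,z$ be non-negative integers and $\mathbf a=(a_1,\dots,a_n)$ a possibly empty sequence of positive integers. Put $a_j=0$ for $j>n$, and abbreviate $\Od=\Od(\mathbf a)$ and $\E=\E(\mathbf a)$. Consider the halved hexagon whose northern, northeastern, southeastern and southern sides have the (non-negative) lengths
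\[
x+\E,\qquad y+z+2\Od-1,\qquad y+z+2\E-1,\qquad x+\Od,
\]
and whose western side is a zigzag as above. Let $\ell$ be the horizontal lattice line $z$ rows above the eastern vertex. Starting at the northeastern side and moving left, remove triangles of sides $a_1,\dots,a_n$ whose bases are consecutive intervals of $\ell$. They point alternately up and down, the first one up. The remaining region is $\R_{x,y,z}(\mathbf a)$; see Figure \ref{fig}. A prime, as in $\R'$, $\mathcal Q'$ and $\mathcal K'$, means that the vertical lozenges along the western side have weight $\frac12$.

Let $(c)_r=c(c+1)\cdots(c+r-1)$ and $\Hf(r)=0!\,1!\cdots(r-1)!$. Let $\Hf_2(r)=(r-2)!\,(r-4)!\cdots$, the product ending with $1!$ or $0!$, so that $\Hf_2(0)=\Hf_2(1)=1$.\footnote{The side lengths are those shown in the figures of \cite{Lai}, and $\Hf_2$ is as in \cite{Lai2}. The text of the 2016 preprint of \cite{Lai} has misprints in both definitions.} We set
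\[
y=2k+e\quad\text{with } e\in\{0,1\},\qquad m=\Od+\E+z,
\]
\[
\mathbf t^+=\bigl(x+k+a_{2\lceil n/2\rceil},\,a_{2\lceil n/2\rceil-1},\dots,a_1\bigr),\qquad
\mathbf t^-=\bigl(x+k+a_{2\lfloor n/2\rfloor+1},\,a_{2\lfloor n/2\rfloor},\dots,a_1,z\bigr),
\]
where $\mathbf t^+$ is empty if $n=0$. The four formulas in the two main theorems of \cite{Lai} are the four cases $e,\eps\in\{0,1\}$ of the following statement.

\begin{thm}[Lai \cite{Lai}]\label{main}
Assume that $y+2\Od\ge a_1+1$. Let either $\R=\R_{x,y,z}(\mathbf a)$ and $\eps=1$, or $\R=\R'_{x,y,z}(\mathbf a)$ and $\eps=0$. Let $\cS^\pm$ be $\mathcal Q(\mathbf t^\pm)$ for odd $y$ and $\mathcal K(\mathbf t^\pm)$ for even $y$, with primes if $\eps=0$. Then
\begin{align}\label{maineq}
\M(\R)={}&\M(\cS^+)\M(\cS^-)\prod_{i=1}^{k}(2x+2i-1+\eps)_{2m+2y-4i+1}\\
&\times\frac{1}{4^{ek}}\,
\frac{\Hf(m+y-e)\,\Hf_2(y)\,\Hf_2(2\E+2z+e)\,\Hf_2(2\Od+e)\,\Hf_2(2m+y)}
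{\Hf(m)\,\Hf_2(2\E+2z+y)\,\Hf_2(2\Od+y)\,\Hf_2(2m+2y-e)}.\notag
\end{align}
\end{thm}

\begin{figure}\centering
\begin{tikzpicture}[x=0.5cm,y=0.433cm]
\def\bdry{(0.5,8)--(2.5,8)--(7,-1)--(3.5,-8)--(0.5,-8)--(0,-7)--(0.5,-6)--(0,-5)--(0.5,-4)--(0,-3)--(0.5,-2)--(0,-1)--(0.5,0)--(0,1)--(0.5,2)--(0,3)--(0.5,4)--(0,5)--(0.5,6)--(0,7)--cycle}
\begin{scope}
\clip \bdry;
\fill[gray!20] (0,-4) rectangle (8,4);
\foreach \j in {-8,...,8} \draw[gray!60,very thin] (0,\j)--(8,\j);
\foreach \j in {-4,...,12} {
 \draw[gray!60,very thin] (\j-3.5,-8)--(\j+4.5,8);
 \draw[gray!60,very thin] (\j+4.5,-8)--(\j-3.5,8);}
\end{scope}
\fill (4.5,0)--(6.5,0)--(5.5,2)--cycle;
\fill (3.5,0)--(4.5,0)--(4,-1)--cycle;
\draw[densely dashed] (7,-1)--(7.5,0);
\fill[gray] (0,7)--(1,7)--(0.5,8)--cycle;
\fill[gray] (0,5)--(1,5)--(0.5,6)--cycle;
\fill[gray] (0,-7)--(1,-7)--(0.5,-8)--cycle;
\fill[gray] (0,-5)--(1,-5)--(0.5,-6)--cycle;
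\draw[thick] \bdry;
\draw (-0.7,0)--(8.7,0) node[right] {$\ell$};
\node[left] at (0,7.5) {$u_1$}; \node[left] at (0,5.5) {$u_2$};
\node[left] at (0,-7.5) {$v_1$}; \node[left] at (0,-5.5) {$v_2$};
\node at (2.5,2.4) {$\cS^+$}; \node at (2.5,-2.4) {$\cS^-$};
\node[white] at (5.5,0.6) {\small $a_1$};
\node at (4,0.5) {\small $a_2$}; \node at (7,0.5) {\small $z$};
\end{tikzpicture}
\caption{The region $\R_{1,5,1}(2,1)$, with the fern in black. Deleting $u_1,u_2,v_1,v_2$ forces the tiling of the unshaded rows. What is left is $\cS^+=\mathcal Q(4,2)$ and a mirror image of $\cS^-=\mathcal Q(3,1,2,1)$.}\label{fig}
\end{figure}

Lai's proof is an induction on two recurrences obtained by Kuo condensation \cite{Kuo}. Its base cases rest on the formulas of Proctor and Ciucu and on four product formulas for quartered hexagons. A second route comes from the \emph{shuffling theorems} of Lai and Rohatgi \cite{LR} and, for halved hexagons, of Lai \cite{Lai2}. Byun \cite{Byun} and Fulmek \cite{Ful} proved the theorem of \cite{LR} briefly, by cutting the region along $\ell$ and comparing two sums term by term; see \cite{BL} for a recent use of this idea. Adapting their argument gives the shortest route to Theorem \ref{main} that we know from the literature. One counts the tilings on each side of $\ell$ by the quartered hexagon formulas, compares with a halved hexagon without a fern, inserts the formula of Proctor or Ciucu, and simplifies the quotient.

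The proof below uses none of these enumerations. Its point is that the quartered hexagons in \eqref{maineq} never have to be counted, because they are diagonal blocks of the Kasteleyn matrix of $\R$. On each side of $\ell$, the difference table of a polynomial is a null vector of this matrix. Such vectors separate the two blocks from a $k\times k$ remainder, which a good choice of polynomials makes triangular. The only sum to be evaluated is Vandermonde's convolution.

The individual tools are classical. The line $\ell$ is used as a cut in the base cases of \cite{Lai} and in \cite{Byun,Ful}. Kuperberg \cite{Kup} reduced Kasteleyn matrices to smaller matrices by row and column operations. Lemma \ref{hahn} is the Rodrigues formula for symmetric Hahn polynomials \cite[Section 9.5]{KLS}, and Johansson \cite{Joh} showed that Hahn polynomials govern the tilings of a hexagon. We prove everything that we use.

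Section \ref{Prelim} contains two standard lemmas, and Section \ref{Null} constructs the null vectors. Theorem \ref{main} is proved in Section \ref{Proof}. In Section \ref{Conclusion} we note that the same null vectors also give $\M(\cS^\pm)$ in closed form.

\section{Preliminaries}\label{Prelim}

Call a non-vertical lozenge \emph{negative} if its horizontal side nearer to $\ell$ lies to the right of its other horizontal side. This rule is invariant under reflection in $\ell$. The \emph{Kasteleyn matrix} $W(\cS)$ of a region $\cS$ has a row for each up-pointing and a column for each down-pointing unit triangle of $\cS$. If two triangles form a lozenge, their entry is its weight, with a minus sign if the lozenge is negative. All other entries are $0$.

The tilings of $\cS$ are the perfect matchings of its \emph{dual graph}, the graph of adjacent unit triangles. We say that $\cS$ is \emph{hole-free} if no cycle of this graph surrounds a unit triangle missing from $\cS$. All regions in this paper are hole-free, since each removed triangle touches the outer boundary, directly or through a chain of removed triangles.

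\begin{lem}[Kasteleyn \cite{Kas}, Percus \cite{Per}]\label{kast}
If $\cS$ is hole-free and $W(\cS)$ is square, then $\M(\cS)=|\det W(\cS)|$.
\end{lem}

\begin{proof}
The non-zero terms of the determinant are the weights of the tilings, up to sign. Two tilings differ along disjoint cycles of the dual graph. If such a cycle surrounds $F$ hexagonal faces and $V$ vertices, then its length is $4F+2-2V$ by Euler's formula. The $V$ vertices are matched among themselves, so $V$ is even and half the length is odd. Switching along the cycle therefore preserves the sign of the permutation. Every hexagonal face has two negative edges, so the cycle has an even number of them. Hence all terms have the same sign.
\end{proof}

Let $\delta f(s)=f(s+\frac12)-f(s-\frac12)$. The value $\delta^rf(s)$ is a linear combination of the values of $f$ at $s-\frac r2,s-\frac r2+1,\dots,s+\frac r2$. On polynomials, $\delta$ exchanges even and odd, and acts on the leading term as the derivative does.

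\begin{lem}\label{hahn}
Let $m$, $d$ and $2\alpha$ be non-negative integers with $\beta:=\alpha-\frac d2>0$, and let
\[
\Phi_d(s)=\prod_{j=0}^{m+d-1}\bigl(s^2-(\beta+j)^2\bigr).
\]
Then $\delta^d\Phi_d$ vanishes at $\pm\alpha,\pm(\alpha+1),\dots,\pm(\alpha+m-1)$, and
\[
\sum_{s\in\alpha+\Z,\ |s|<\alpha}s^{c}\,\delta^d\Phi_d(s)=
\begin{cases}
0&\text{if $0\le c<d$,}\\[2pt]
\dfrac{(-1)^m\,d!\,(m+d)!^2}{(2m+2d+1)!}\,(2\beta-1)_{2m+2d+1}&\text{if $c=d$.}
\end{cases}
\]
\end{lem}

\begin{proof}
At the listed points, $\delta^d\Phi_d$ involves only zeros of $\Phi_d$. Define $f$ on $\beta+\Z$ by $f(t)=\Phi_d(t)$ for $|t|<\beta$ and $f(t)=0$ otherwise, and let $s\in\alpha+\Z$. If $|s|\ge\alpha$, then $\delta^df(s)=0$. If $|s|<\alpha$, then $\delta^df(s)=\delta^d\Phi_d(s)$, because only points with $|t|\le\beta+d-1$ are involved, and there $f=\Phi_d$. Summing by parts $d$ times, we find that our sum equals
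\[
\sum_{s\in\alpha+\Z}s^c\,\delta^df(s)=(-1)^d\sum_{t\in\beta+\Z}(\delta^dt^c)\,f(t).
\]
This is $0$ for $c<d$ and $(-1)^dd!\sum_tf(t)$ for $c=d$. With $\mu=m+d$, Vandermonde's convolution gives
\[
\frac{(-1)^\mu}{\mu!^2}\sum_tf(t)=\sum_{|t|<\beta}\binom{\beta+t+\mu-1}{\mu}\binom{\beta-t+\mu-1}{\mu}=\binom{2\beta+2\mu-1}{2\mu+1}=\frac{(2\beta-1)_{2\mu+1}}{(2\mu+1)!}.\qedhere
\]
\end{proof}

\section{Quartered hexagons and polynomial null vectors}\label{Null}

Let $\cT$ be a trapezoid with $h$ rows and base on $\ell$. Put its northwestern vertex at abscissa $\eps/2$, where $\eps=1$ in the unweighted case and $\eps=0$ in the weighted case. In both cases, the lozenges of weight $\frac12$ are then exactly the vertical ones centered at abscissa $0$. The \emph{position} of a horizontal unit segment is the abscissa of its midpoint. Let $\triangle(r,s)$ be the up-pointing unit triangle whose base is $r$ rows above $\ell$ and has position $s$.

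Number the rows from the top. Row $2i-1$ begins with the triangle
\[
u_i=\triangle(h+1-2i,\ \eps/2),
\]
and row $2i$ begins with the down-pointing triangle just below $u_i$. Every row ends with an up-pointing triangle. So $\cT$ has an excess of $\lceil h/2\rceil$ up-pointing triangles. Working from the top and from left to right, we also see that
\begin{equation}\label{forced}
\text{deleting $u_1,\dots,u_i$ forces non-vertical lozenges throughout the first $\min(2i,h)$ rows.}
\end{equation}

Now remove from $\cT$ some non-overlapping up-pointing triangles standing on $\ell$. Let $\cS$ be the remaining region, and let $U$ be the set of positions covered by the removed bases. Call a polynomial $p$ \emph{admissible} for $\cS$ if it vanishes on $U$ and is a linear combination of $s^{h-1},s^{h-3},\dotsc$. Its difference table
\[
\widehat p\bigl(\triangle(r,s)\bigr)=\delta^rp(s)
\]
is a row vector indexed by the up-pointing triangles of $\cS$. If $p$ has degree $h+1-2i$ and is \emph{normalized}, meaning that its leading coefficient is $1/(\deg p)!$, then clearly
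\begin{equation}\label{unit}
\widehat p(u_i)=1\qquad\text{and}\qquad\widehat p(u_j)=0\quad\text{for $j<i$}.
\end{equation}

\begin{lem}\label{null}
If $p$ is admissible for $\cS$, then $\widehat p\,W(\cS)=0$.
\end{lem}

\begin{proof}
Take a down-pointing triangle of $\cS$. Its neighbors in the lattice have the form $\triangle(r+1,s)$, $\triangle(r,s-\frac12)$ and $\triangle(r,s+\frac12)$, and only the last gives a negative lozenge. If all three lie in $\cS$, the equation for this column is the identity
\[
\delta^{r+1}p(s)+\delta^rp(s-\tfrac12)-\delta^rp(s+\tfrac12)=0.
\]
A neighbor can be missing for three reasons.
\begin{enumerate}
\item It lies in a removed triangle. Then its term involves only values of $p$ on $U$, and so is $0$.
\item It lies above the northern side. Then its term is $\delta^hp(s)=0$.
\item It lies west of the zigzag. Then we are at the start of an even-numbered row, so $s=\eps/2$ and $\delta^rp$ is odd. If $\eps=1$, the missing term is $\delta^rp(0)=0$. If $\eps=0$, it is $\delta^rp(-\frac12)=-\frac12\delta^{r+1}p(0)$. Adding it to the first term produces exactly the weight $\frac12$ of the vertical lozenge.
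\end{enumerate}
So the identity is the equation for the column in every case.
\end{proof}

\section{Proof of the main theorem}\label{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The two halves.} The line $\ell$ divides $\R$ into an upper part $\R^+$ and a lower part $\R^-$. The upper part is a trapezoid with $2\Od+y-1$ rows, less the triangles of sides $a_1,a_3,\dotsc$. Prolong the fern to the right by a down-pointing triangle of side $z$, which lies outside $\R$ (see Figure \ref{fig}). Then $\R^-$ is the mirror image in $\ell$ of a trapezoid with $2\E+2z+y-1$ rows, less the triangles of sides $z,a_2,a_4,\dotsc$. Thus Section \ref{Null} applies to $\R^+$ and, by reflection, to $\R^-$, where it yields column vectors indexed by down-pointing triangles.

Let $U$ and $D$ be the sets of positions covered by the up-pointing and the down-pointing triangles of the prolonged fern. They are disjoint, $|U|=\Od$, $|D|=\E+z$, and
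\[
U\cup D=\{\alpha,\alpha+1,\dots,\alpha+m-1\},\qquad\text{where }\alpha=x+\frac{y+\eps}{2}.
\]
The $x+k$ unit segments of $\ell$ to the left of the fern have the positions $\frac{e+\eps}2,\frac{e+\eps}2+1,\dots,\alpha-1$.

Let $u_1,\dots,u_k$ be as in Section \ref{Null}, and let $v_1,\dots,v_k$ be their counterparts in $\R^-$. Put $\R_0^+=\R^+\setminus\{u_1,\dots,u_k\}$ and $\R_0^-=\R^-\setminus\{v_1,\dots,v_k\}$. The fern does not reach the rows forced by \eqref{forced}, and removing those rows from $\R_0^+$ and $\R_0^-$ leaves $\cS^+$ and the mirror image of $\cS^-$. Hence the matrices $W(\R_0^\pm)$ are square, and Lemma \ref{kast} gives
\begin{equation}\label{blocks}
|\det W(\R_0^\pm)|=\M(\cS^\pm).
\end{equation}

\medskip\noindent
\emph{The row and column operations.} For $1\le i\le k$ put $d_i=y-2i$. Let $p_i$ and $q_i$ be normalized polynomials, admissible for $\R^+$ and $\R^-$ respectively, of degrees $2\Od+d_i$ and $2\E+2z+d_i$. We choose them below. Extend the vectors $\widehat p_i$ and $\widehat q_i$ by zero to the rest of $\R$.

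In $W=W(\R)$, replace each row $u_i$ by the combination of rows with coefficients $\widehat p_i$. Then replace each column $v_j$ by the combination of columns with coefficients $\widehat q_j$. By \eqref{unit}, the matrices $(\widehat p_i(u_j))$ and $(\widehat q_i(v_j))$ are unitriangular, so the determinant does not change. List the rows in the order $\R_0^+$, $\{u_i\}$, $\R_0^-$, and the columns in the order $\R_0^+$, $\{v_j\}$, $\R_0^-$. The new matrix is
\[
\begin{pmatrix}
W(\R_0^+)&*&*\\
0&G&*\\
0&0&W(\R_0^-)
\end{pmatrix},\qquad G_{ij}=\widehat p_i\,W\,\widehat q_j .
\]
Indeed, the corner block vanishes because no up-pointing triangle below $\ell$ is adjacent to a down-pointing triangle above $\ell$. The other two zero blocks are Lemma \ref{null} for $\R^+$ and for $\R^-$. By Lemma \ref{kast} and \eqref{blocks},
\begin{equation}\label{split}
\M(\R)=\M(\cS^+)\M(\cS^-)\,|\det G|.
\end{equation}
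Only the vertical lozenges crossing $\ell$ contribute to $G_{ij}$. The one at position $s$ contributes $p_i(s)q_j(s)$, halved if $s=0$. Both $p_i$ and $q_j$ have the parity of $e$, so their product is even, and it vanishes at $0$ if $e=1$. In all four cases, therefore,
\begin{equation}\label{gram}
G_{ij}=\frac12\sum_{s\in\alpha+\Z,\ |s|<\alpha}p_i(s)q_j(s).
\end{equation}

\medskip\noindent
\emph{The polynomials.} Let $w(s)=\prod_{u\in U}(s^2-u^2)$, and let $\Phi_d$ be as in Lemma \ref{hahn}. For $d=d_i$ we have $2\beta=2x+2i+\eps>0$, and we take
\[
p_i(s)=\frac{s^d\,w(s)}{(2\Od+d)!},\qquad
q_i(s)=\frac{(2m+d)!}{(2m+2d)!\,(2\E+2z+d)!}\cdot\frac{\delta^d\Phi_d(s)}{w(s)}.
\]
By Lemma \ref{hahn}, $q_i$ is a polynomial that vanishes on $D$. The polynomial $\delta^d\Phi_d$ has the parity of $d$ and the leading term $\frac{(2m+2d)!}{(2m+d)!}s^{2m+d}$. So $p_i$ and $q_i$ are admissible, normalized and of the required degrees.

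The factor $w$ cancels in \eqref{gram}. Lemma \ref{hahn} now shows that $G_{ij}=0$ when $d_i<d_j$, and it gives the diagonal entries. Thus $G$ is triangular, and
\begin{equation}\label{product}
|\det G|=\prod_{d}\,(2x+y-d-1+\eps)_{2m+2d+1}\cdot
\frac{d!\,(2m+d)!}{(2\Od+d)!\,(2\E+2z+d)!}\cdot
\frac{(m+d)!^2}{2\,(2m+2d)!\,(2m+2d+1)!},
\end{equation}
where $d$ runs over the $k$ values $e,e+2,\dots,y-2$.

\medskip\noindent
\emph{Comparison with \eqref{maineq}.} For $d=y-2i$, the first factor in \eqref{product} is the $i$-th Pochhammer symbol in \eqref{maineq}. We have $\prod_d(c+d)!=\Hf_2(c+y)/\Hf_2(c+e)$ for $c\geq0$, so the second factors multiply to
\[
\frac{\Hf_2(y)\,\Hf_2(2m+y)\,\Hf_2(2\Od+e)\,\Hf_2(2\E+2z+e)}{\Hf_2(2m+e)\,\Hf_2(2\Od+y)\,\Hf_2(2\E+2z+y)}.
\]
For both values of $e$, the third factors multiply to
\[
\prod_d\frac{(m+d-e)!\,(m+d+1-e)!}{4^e\,(2m+2d-e)!\,(2m+2d+2-e)!}
=\frac1{4^{ek}}\,\frac{\Hf(m+y-e)\,\Hf_2(2m+e)}{\Hf(m)\,\Hf_2(2m+2y-e)}.
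\]
Substituting into \eqref{split} gives \eqref{maineq}.
\end{proof}

\section{Concluding remarks}\label{Conclusion}

For $n=z=0$ the regions $\cS^\pm$ are empty, so the formulas of Proctor and Ciucu for the halved hexagon come out of the proof as special cases.

The proof did not need the values of $\M(\cS^\pm)$. These are known \cite[Lemma 3.1]{Lai}, and they too follow from Lemma \ref{null}. We include the argument, so that \eqref{maineq} becomes a fully explicit product.

\begin{prop}
Let $\cS$ be $\mathcal Q(\mathbf t)$ or $\mathcal Q'(\mathbf t)$, with $e=1$, or else $\mathcal K(\mathbf t)$ or $\mathcal K'(\mathbf t)$, with $e=0$. Let $s_1<\dots<s_c$ be the positions covered by the removed triangles, the leftmost segment of the base having position $(e+\eps)/2$. Then
\[
\M(\cS)=\frac{(s_1\cdots s_c)^e}{\Hf_2(2c+e)}\prod_{i<j}(s_j^2-s_i^2).
\]
\end{prop}

\begin{proof}
We may assume $c\ge1$. Let $\cT$ be the underlying trapezoid, which has $h=2c+e-1$ rows. Deleting the unit triangles $\triangle(0,s_j)$ from $\cT$ gives $\cS$ together with forced vertical lozenges of weight $1$. Append to $W(\cT)$ the $c$ unit columns supported at these triangles. By Lemma \ref{kast}, the resulting square matrix has determinant $\pm\M(\cS)$. Replace the rows $u_1,\dots,u_c$ as before, using the polynomials $s^d/d!$ with $d=h-1,h-3,\dots,e$, which are admissible for $\cT$. The matrix becomes block triangular. One diagonal block is $W(\cT\setminus\{u_1,\dots,u_c\})$, whose determinant is $\pm1$ by \eqref{forced}. The other is $(s_j^d/d!)$, a Vandermonde matrix in the $s_j^2$ with rescaled rows and columns.
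\end{proof}

\end{document}
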